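\documentclass[oneside,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mmu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
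\newtheorem{cor}[teo]{Corollary}
\newtheorem{lm}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{remark}[teo]{Remark}

\title[LCP structures beyond the invariant case]{Locally conformally product structures beyond the left invariant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if a compact quotient of a simply connected Lie group by a lattice carries a locally conformally product (LCP) structure, then it carries a left invariant one, with the same Lee class and with flat factor of at least the same dimension. Thus the semidirect product decomposition found by Andrada, del Barco and Moroianu requires neither solvability nor invariance. We also show that the flat factor of a compact LCP manifold of dimension $n\ge4$ can have dimension $q\ge1$ exactly when $q\le2\lfloor (n-1)/3\rfloor$, and that solvmanifolds realise all these values. Finally, we construct an LCP manifold whose characteristic group is not simply connected, answering a question of Flamencourt.
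\end{abstract}

\maketitle

\section{Introduction}

A compact connected manifold $M$ is locally conformally product (LCP) when its universal cover is equipped with a reducible, non-flat Riemannian metric for which the deck transformations are homotheties, at least one of them of ratio different from $1$. Matveev and Nikolayevsky \cite{MN} found such a metric on the universal cover of a $3$-dimensional solvmanifold. Kourganoff \cite{Ko} proved that the universal cover of an LCP manifold is always the product of a Euclidean space $\R^q$, called the flat factor, and an incomplete irreducible manifold. Many examples were later obtained from number fields by Flamencourt \cite{Fl1}.

Left invariant LCP structures on compact quotients $\Gamma\bs G$ of simply connected Lie groups were studied by Andrada, del Barco and Moroianu. Their main result \cite[Theorem 5.3 and Corollary 5.5]{ABM} concerns solvable unimodular groups. It says that the Lie algebra of $G$ is then a semidirect product $\mh\ltimes\R^q$, with $\mh$ acting conformally on $\R^q$. In dimension $n$ they deduced that $q\le n-2$, and that $q\le n-3$ if $n\ge5$ and $G$ has a lattice. Del Barco and Moroianu \cite{dBM1} extended the decomposition to all unimodular Lie algebras, and more generally to the adapted case, in which the Lee form vanishes on the flat subspace.

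All these results assume left invariance, so they do not decide which manifolds $\Gamma\bs G$ are LCP. For other geometric structures this assumption can sometimes be removed by averaging, as in the work of Belgun \cite{Be}. Reducibility of the holonomy, however, is not a linear condition on the metric. The main purpose of this paper is to remove the assumption nonetheless. The paper is organised as follows.

Section 2 collects the results of Kourganoff that we need and the basic construction of LCP Lie algebras.

In Section 3 we settle the remaining invariant case: the decomposition holds on every Lie algebra, provided the Weyl connection is not flat. What is new here compared with \cite{dBM1} is that adaptedness, and even the existence of a flat subspace, follow from reducibility.

Section 4 contains the main result, Theorem \ref{teo:main}. If the fundamental group of an \emph{arbitrary} LCP manifold with $q$-dimensional flat factor is a cocompact lattice in a simply connected Lie group $G$, then the Lie algebra of $G$ is a conformal semidirect product $\mh\ltimes\R^{q'}$ with $q'\ge q$. In particular, $\Gamma\bs G$ admits an LCP structure if and only if it admits a left invariant one.

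In Section 5 we replace the above bounds on $q$ by the optimal one, valid for all compact LCP manifolds. The pairs $(n,q)$ which occur are $(3,1)$ and those with $1\le q\le2\lfloor(n-1)/3\rfloor$, and each of them occurs on a solvmanifold. We also determine the manifolds with $3q=2(n-1)$, up to finite covers and diffeomorphism.

Section 6 deals with the characteristic group. Flamencourt \cite[Remark 5.8]{Fl2} asked whether it is always simply connected. This is true for left invariant structures \cite{dBM2}, and a related result for symmetric spaces was obtained by Flamencourt and Zeghib \cite{FZ}. We give a counterexample in dimension $9$, and we answer the two questions left open in the introduction of \cite{dBM2}.

\section{LCP structures on compact manifolds and on Lie groups}

Throughout the paper, manifolds are connected and lattices are cocompact.

\subsection{LCP structures on compact manifolds}

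A Riemannian metric $g$ and a $1$-form $\theta$ on $M$ define the torsion-free Weyl connection
\[
\nabla^\theta_XY=\nabla^g_XY+\theta(X)Y+\theta(Y)X-g(X,Y)\theta^\sharp .
\]
If $\theta$ is closed, it has a primitive $\psi$ on the universal cover $\tilde M$, and $\nabla^\theta$ lifts to the Levi-Civita connection of $h:=e^{2\psi}g$. The pair $(g,\theta)$ is an \emph{LCP structure} on the compact manifold $M$ if $\theta$ is closed and not exact, and $h$ is reducible and not flat.

Each $\gamma\in\Gamma:=\pi_1(M)$ satisfies $\gamma^*h=\lambda(\gamma)^2h$ for some $\lambda(\gamma)>0$. The \emph{Lee class} $[\theta]\in H^1(M,\R)=\mathrm{Hom}(\Gamma,\R)$ is the non-zero homomorphism $\log\lambda$. We write $\Sim$ for groups of homotheties.

\begin{teo}[Kourganoff {\cite[Theorem 1.5 and Lemmas 4.1, 4.13, 4.18]{Ko}}; see also {\cite[\S2.2]{dBM2}}]\label{teo:ko}
Let $M$ be a compact LCP manifold.
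\begin{enumerate}
\item $(\tilde M,h)$ is a Riemannian product $E\times N$, where $E$ is a Euclidean space of dimension $q\ge1$ and $N$ is irreducible and incomplete. Moreover, $\Gamma\subset\Sim(E)\times\Sim(N)$.
\item Let $C$ be the identity component of the closure of the image of $\Gamma$ in $\Sim(N)$. Then $C$ is an abelian group of isometries, and $\Gamma_0:=\Gamma\cap(\Sim(E)\times C)$ is a lattice in $A:=E\times C$, where $E$ acts on itself by translations.
\end{enumerate}
\end{teo}

We call $E$ the \emph{flat factor} and, following \cite{Fl2}, we call $A$ the \emph{characteristic group}. Since $C$ is open in the closure of the image of $\Gamma$, the subgroup $E\,\Gamma_0$ is dense in $A$.

Put $p:=\dim A$ and $\Lambda:=\exp^{-1}(\Gamma_0)\subset\Lie(A)$. Then $\Lambda$ is a lattice and $E+\Lambda$ is dense in $\Lie(A)$. Conjugation by $\gamma\in\Gamma$ induces an element $Z_\gamma\in\GL(\Lambda)\simeq\GL(p,\Z)$ preserving $E$ and $\Lie(C)$. Its restriction to $E$ is the linear part of the action of $\gamma$ on $E$, a similarity of ratio $\lambda(\gamma)$. This representation is studied in \cite{Fl1,Fl2,FZ}. We only need the following elementary properties.

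\begin{lm}\label{lm:char}
Let $n=\dim M$.
\begin{enumerate}
\item The principal orbits of $A$ on $\tilde M$ are free, and $p\le n-1$.
\item Each $Z_\gamma$ is semisimple, and every irreducible factor over $\Q$ of its characteristic polynomial has a root of modulus $\lambda(\gamma)$.
\item $\Gamma_0$ has a free abelian subgroup $\Delta$ of finite index, normal in $\Gamma$, with a decomposition of $\Gamma$-modules $\Delta\otimes\R=E\oplus E'$ such that each $\delta\in\Delta$ acts on $E$ as the translation by its $E$-component. If $\lambda(\gamma)\ne1$, no eigenvalue of $\gamma$ on $\Delta\otimes\R$ is a root of unity.
\end{enumerate}
\end{lm}

\begin{proof}
(1) As a closed group of isometries, $A$ acts properly. Since $A$ is abelian, all points of principal orbits have the same isotropy group. This group fixes a dense set, so it is trivial. Hence $p\le n$. If $p=n$, some orbit is open and closed, so $(\tilde M,h)$ is homogeneous and therefore complete, which is false.

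(2) Let $F$ be the product of the distinct minimal polynomials over $\Q$ of the eigenvalues of $Z_\gamma|_E$. Similarities are semisimple, so $\ker F(Z_\gamma)$ contains $E$. This subspace is rational with respect to $\Lambda$, and $E+\Lambda$ is dense. Thus $F(Z_\gamma)=0$.

(3) Let $m$ be the order of the torsion subgroup of $\Gamma_0$, and let $\Delta$ be the group of $m$-th powers in $\Gamma_0$. If $T$ is the maximal compact subgroup of $C$, then $\Delta$ embeds as a lattice in the vector group $A/T=E\oplus C/T$. This gives the decomposition. The eigenvalues of $\gamma$ on $A/T$ are eigenvalues of $Z_\gamma$, so the last assertion follows from (2).
\end{proof}

\subsection{Invariant LCP structures on Lie groups}

Let $(\mg,g)$ be a metric Lie algebra and let $\theta\in\mg^*$ be non-zero and closed, that is, zero on $\mg':=[\mg,\mg]$. The left invariant Weyl connection $\nabla:=\nabla^\theta$ is given by
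\begin{multline}\label{eq:koszul}
g(\nabla_xy,z)=\tfrac12\big(g([x,y],z)-g([x,z],y)-g([y,z],x)\big)\\
+\theta(x)g(y,z)+\theta(y)g(x,z)-\theta(z)g(x,y).
\end{multline}
It satisfies
\begin{equation}\label{eq:weyl}
\nabla_xy-\nabla_yx=[x,y],\qquad \nabla_x-\theta(x)\Id\in\so(\mg),
\end{equation}
and its curvature is $R_{x,y}=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. A subspace is \emph{parallel} if it is preserved by every $\nabla_x$. Its orthogonal complement is then parallel too, and both are subalgebras by \eqref{eq:weyl}. A parallel subspace is \emph{flat} if every $R_{x,y}$ vanishes on it.

As in \cite{ABM}, a triple $(g,\theta,\mmu)$ with $\mmu$ flat is called an LCP structure on $\mg$. Suppose that $\mmu\ne0$, that $R\ne0$, and that the simply connected group $G$ of $\mg$ has a lattice $\Gamma$. Then $(g,\theta)$ descends to an LCP structure on $\Gamma\bs G$, which we call left invariant. Its flat factor corresponds to the largest flat subspace of $\mg$.

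The next construction comes from \cite[Proposition 4.3]{ABM} and \cite{dBM1}.

\begin{pro}\label{pro:cnstr}
Let $\mg=\mh\ltimes\mmu$ be an orthogonal semidirect product, with $\mmu$ a non-zero abelian ideal, and assume that
\begin{equation}\label{eq:conf}
\ad_x|_\mmu-\theta(x)\Id_\mmu\in\so(\mmu)\qquad\forall\;x\in\mg .
\end{equation}
Then $\mmu$ is flat. If $\mg$ is unimodular, then $R\neq0$.
\end{pro}

\begin{proof}
By \eqref{eq:conf}, $\theta$ vanishes on $\mmu$. The $\mmu$-component of $[x,z]$ is $[x,z_\mmu]-[z,x_\mmu]$. For $y\in\mmu$, \eqref{eq:conf} thus gives
\[
g([x,z],y)=2\theta(x)g(y,z)-g([x,y],z)-2\theta(z)g(x,y)+g([z,y],x).
\]
Substituting in \eqref{eq:koszul} we get $\nabla_xy=[x,y]$, so $\mmu$ is flat by the Jacobi identity.

If $R=0$, the map $x\mapsto(\nabla_x,x)$ embeds $\mg$ in the Lie algebra $(\R\Id\oplus\so(\mg))\ltimes\R^{\dim\mg}$ of affine similarities. Hence each eigenvalue of $\ad_{\theta^\sharp}$ has real part $0$ or $|\theta|^2$. The second value occurs on $\mmu$, so $\tr\ad_{\theta^\sharp}>0$.
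\end{proof}

\section{LCP structures on arbitrary Lie algebras}

We now prove the converse of this construction with no assumption on $\mg$. Under the hypothesis $\theta|_\mmu=0$, part (2) below is \cite[Theorem 4.9]{dBM1}. We include a short proof of the whole statement.

\begin{teo}\label{teo:alg}
Let $(\mg,g)$ be a metric Lie algebra and let $\theta\in\mg^*$ be a non-zero closed form such that $R\ne0$.
\begin{enumerate}
\item If $\mg=\mg_1\oplus\mg_2$ is an orthogonal sum of parallel subspaces, then exactly one of them is flat.
\item Every flat subspace $\mmu$ is an abelian ideal contained in $\mg'$, and $\nabla_xu=[x,u]$ for all $x\in\mg$ and $u\in\mmu$. In particular, $\mg=\mmu^\perp\ltimes\mmu$ is as in Proposition $\ref{pro:cnstr}$.
\end{enumerate}
\end{teo}

\begin{proof}
(1) Since $\theta$ is closed, $R$ has the symmetries of a Riemannian curvature tensor. The symmetry by pairs shows that
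\begin{equation}\label{eq:mixed}
R_{x,y}=0\qquad\forall\;x\in\mg_1,\ y\in\mg_2 .
\end{equation}
Let $R^i_{x,y}:=R_{x_i,y_i}$, where $x_i,y_i$ are the components in $\mg_i$. Then $R=R^1+R^2$, and the same symmetry shows that $\mg_i$ is flat if and only if $R^i=0$.

For $x\in\mg_2$ and $y,z\in\mg_1$, the second Bianchi identity and \eqref{eq:mixed} yield
\[
(\nabla_xR)_{y,z}=-(\nabla_yR)_{z,x}-(\nabla_zR)_{x,y}=0 .
\]
Thus $\nabla_xR^1=0$. On $(\mg^*)^{\otimes3}\otimes\mg$, elements of $\so(\mg)$ act skew-symmetrically and $\Id$ acts as multiplication by $-2$. By \eqref{eq:weyl},
\[
0=g(\nabla_xR^1,R^1)=-2\theta(x)|R^1|^2\qquad\forall\;x\in\mg_2 .
\]
So $R^1\ne0$ implies $\theta|_{\mg_2}=0$, and likewise $R^2\ne0$ implies $\theta|_{\mg_1}=0$. As $\theta\ne0$ and $R\neq0$, exactly one $R^i$ vanishes.

(2) The subspace $\mmu^\perp$ is not flat, so $\theta|_\mmu=0$ by the above. Hence $\xi:=\theta^\sharp\in\mmu^\perp$. For $u\in\mmu$ the endomorphism $\nabla_u$ is skew-symmetric, and for all $y\in\mg$
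\[
g(\nabla_u\xi,y)=-\theta(\nabla_uy)=-\theta(\nabla_yu)-\theta([u,y])=0 .
\]
Therefore $[\xi,u]=\nabla_\xi u$. Since $R_{\xi,u}=0$ by \eqref{eq:mixed}, we get $[\nabla_\xi,\nabla_u]=\nabla_{\nabla_\xi u}$.

The linear map $\mmu\to\gl(\mg)$, $u\mapsto\nabla_u$, thus intertwines $\nabla_\xi|_\mmu$ and $[\nabla_\xi,\cdot\,]$. By \eqref{eq:weyl}, the eigenvalues of the first operator have real part $|\theta|^2$, while those of the second have real part $0$. So $\nabla_u=0$ for all $u\in\mmu$. It follows that $[x,u]=\nabla_xu$, and that $\mmu$ is an abelian ideal. Finally, $\mmu=[\xi,\mmu]\subset\mg'$.
\end{proof}

\begin{remark}
The hypothesis $R\ne0$ is necessary. Take $\mg=\R\xi\ltimes\R^{m}$ with $\ad_\xi|_{\R^m}=\Id$, the standard metric, and $\theta^\sharp=\xi$. Then $\nabla_x=\theta(x)\Id$, so every subspace is flat. The structures with $R=0$ are classified in \cite[\S3]{dBM1}, and Theorem \ref{teo:alg} describes all the others.
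\end{remark}

\section{Non-invariant LCP structures on quotients of Lie groups}

In this section we prove the main result of the paper.

\begin{teo}\label{teo:main}
Let $M$ be a compact LCP manifold with flat factor of dimension $q$. Assume that $\Gamma=\pi_1(M)$ is embedded as a lattice in a simply connected Lie group $G$ with Lie algebra $\mg$. Then $\log\lambda$ extends to a homomorphism $\varphi:G\to\R$, and $\mg=\mh\ltimes\mmu$, where $\mmu$ is an abelian ideal with $\dim\mmu\ge q$, carrying a scalar product for which \eqref{eq:conf} holds with $\theta=d\varphi$.

If every $\Ad(\Gamma)$-invariant subspace of $\mg$ is an ideal, one can take $\dim\mmu=q$.
\end{teo}

The action of $\Gamma$ on $E$ need not extend to $G$ (see Example \ref{ex:rot}). We will embed $E$ in $\mg$, show that $G$ acts conformally on the ideal generated by $E$, and then split off a large enough part of this ideal.

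\subsection{Embedding the flat factor}

Let $\Delta$ be as in Lemma \ref{lm:char}. We denote by $\Rad(G)$ and $\Nil(G)$ the radical and the nilradical of $G$, which are closed and simply connected.

\begin{lm}\label{lm:nil}
The group $\Delta\cap\Nil(G)$ has finite index in $\Delta$.
\end{lm}

\begin{proof}
Fix $\gamma\in\Gamma$ with $\lambda(\gamma)\ne1$. For every $m\ge1$ the endomorphism $\gamma^m-\Id$ of $\Delta\otimes\R$ is invertible. Hence:
\begin{itemize}
\item[($*$)] if $\Delta'$ has finite index in $\Delta$, then so does the group formed by the commutators $[\gamma^m,\delta]$ with $\delta\in\Delta'$.
\end{itemize}

The quotient of $G/\Rad(G)$ by its centre is a product of centre-free simple groups. Let $S$ be one of them.

Assume that $S$ is not compact. The closure of the image of $\Gamma$ has finite covolume in $S$, so it is Zariski dense by the Borel density theorem \cite[Theorem 3.2.5]{Zi}. The Zariski closure of the image of $\Delta$ is then an abelian normal subgroup of $S$, hence trivial.

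Assume that $S$ is compact. The closure of the image of $\Delta$ is a compact abelian subgroup, so its centraliser has finite index in its normaliser. Thus the image of some power $\gamma^m$ centralises it. By ($*$), a subgroup of finite index of $\Delta$ has trivial image in $S$.

Consequently, a subgroup of finite index of $\Delta$ maps to the centre of $G/\Rad(G)$. By ($*$), $\Delta\cap\Rad(G)$ has finite index in $\Delta$. Since $[G,\Rad(G)]\subset\Nil(G)$, one more application of ($*$) ends the proof.
\end{proof}

We replace $\Delta$ by $\Delta\cap\Nil(G)$, which does not affect Lemma \ref{lm:char}(3). The exponential map of $\Nil(G)$ is a diffeomorphism, and commuting elements have commuting logarithms. So $\log\Delta$ is a lattice in the abelian subalgebra $\ma$ that it spans, and
\[
\ma\simeq\Delta\otimes\R=E\oplus E'
\]
as $\Gamma$-modules. From now on we regard $E$ as a subspace of $\ma\subset\mg$. Let $\rho$ denote the affine action of $\Gamma$ on $E$, and let $P:\ma\to E$ be the projection along $E'$. The linear part of $\rho(\gamma)$ is $\Ad_\gamma|_E$, and for $v\in\log\Delta$ the map $\rho(\exp v)$ is the translation by $Pv$.

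\subsection{The ideal generated by the flat factor}

We use the following lemma of Furstenberg \cite[Lemma 3.2.1 and Corollary 3.2.2]{Zi}: if a probability measure on a real projective space $\mathbb P(V)$ vanishes on every proper projective subspace, then its stabiliser in $\mathrm{PGL}(V)$ is compact.

\begin{lm}\label{lm:W}
The homomorphism $\log\lambda$ extends to a homomorphism $\varphi:G\to\R$, and the ideal $W:=\sum_{k\in G}\Ad_kE$ has a scalar product for which $e^{-\varphi(k)}\Ad_k|_W$ is orthogonal for all $k\in G$. Moreover, $W$ is abelian and $\varphi$ vanishes on $\exp W$.
\end{lm}

\begin{proof}
Let $s:=\sum e_i\otimes e_i\in\Sym^2\mg$, where $(e_i)$ is an orthonormal basis of $E$. Then $\gamma\cdot s=\lambda(\gamma)^2s$ for $\gamma\in\Gamma$. Let $V$ be the span of $G\cdot s$.

The map $k\Gamma\mapsto[k\cdot s]$ sends the invariant probability measure of $G/\Gamma$ to a $G$-invariant measure on $\mathbb P(V)$. For $0\ne l\in V^*$, the function $k\mapsto l(k\cdot s)$ is analytic and not identically zero, so its zero set is negligible. By Furstenberg's lemma, the image of $G$ in $\mathrm{PGL}(V)$ is relatively compact.

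Put $\varphi(k):=(2\dim V)^{-1}\log\det(k|_V)$. The operators $e^{-2\varphi(k)}k|_V$ then form a bounded subgroup of $\SL(V)$, so their eigenvalues have modulus $1$. The eigenvector $s$ of $\gamma\in\Gamma$ gives $e^{\varphi(\gamma)}=\lambda(\gamma)$. We can therefore define
\[
\bar s:=\int_{G/\Gamma}e^{-2\varphi(k)}\,k\cdot s\;d(k\Gamma),
\]
and $k\cdot\bar s=e^{2\varphi(k)}\bar s$ for every $k\in G$. As a quadratic form on $\mg^*$, $\bar s$ is non-negative and its kernel is the annihilator of $W$. So $\bar s$ is dual to a scalar product on $W$, which has the required property.

Choose $c>0$ with $|[v,w]|\le c|v||w|$ on $W$. Applying this to $\Ad_kv$ and $\Ad_kw$ gives $|[v,w]|\le c\,e^{\varphi(k)}|v||w|$. Since $\varphi$ is onto, $W$ is abelian. Thus $\exp W$ acts trivially on $W$, and $\varphi$ vanishes on it.
\end{proof}

\subsection{The splitting}

We now induce the translation part of $\rho$ to a cocycle of $G$ with values in a Hilbert space. This is a standard device in the rigidity theory of lattices, see for instance \cite{Sh}. The main point is that the induced cocycle grows linearly along $E$.

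\begin{proof}[Proof of Theorem $\ref{teo:main}$]
We use on $W$, and on $E\subset W$, the scalar product of Lemma \ref{lm:W}, and we extend it to a left invariant metric on $G$.

\smallskip
\textbf{Step 1.} \emph{An equivariant map.} By a partition of unity on $\Gamma\bs G$, there is a smooth map $f:G\to E$ with $f(\gamma k)=\rho(\gamma)f(k)$ for all $\gamma\in\Gamma$ and $k\in G$. The map $v\mapsto f(\exp v)-Pv$ on $\ma$ is periodic under the lattice $\log\Delta$, hence bounded. So there is a constant $c_1$ with
\begin{equation}\label{eq:lin}
|f(\exp v)-v|\le c_1\qquad\forall\;v\in E.
\end{equation}

The function $e^{-\varphi}|df|$ is $\Gamma$-invariant, hence bounded. Let $v,w\in W$, and let $k$ lie in the open unit ball $\Omega$ around the identity of $G$. We join $\exp v$ to $\exp w$ by a path of length $|w-v|$ in $\exp W$, and $\exp w$ to $\exp(w)k$ by a path of length at most $1$. Along these paths $\varphi$ is bounded independently of $v,w,k$, because it vanishes on $\exp W$. Thus there is a constant $c_2$ with
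\begin{equation}\label{eq:lip}
|f(\exp(w)k)-f(\exp v)|\le c_2(|w-v|+1)\qquad\forall\;v,w\in W,\ k\in\Omega.
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The induced cocycle.} Let $\HH:=L^2(\Gamma\bs G,W)$, with the representation of $G$ given by $(\pi(a)\eta)(k):=\Ad_a\eta(ka)$. Each $e^{-\varphi(a)}\pi(a)$ is orthogonal. Hence the orthogonal projection onto any closed invariant subspace commutes with $\pi$. For $a\in G$ put
\[
B(a)(k):=\Ad_k^{-1}\big(f(ka)-f(k)\big).
\]
This expression is unchanged when $k$ is replaced by $\gamma k$. It defines a continuous map $B:G\to\HH$ with
\begin{equation}\label{eq:cocycle}
B(aa')=B(a)+\pi(a)B(a').
\end{equation}

Let $\HH_0$ be the space of vectors fixed by the normal subgroup $\exp W$. It is closed and invariant. Let $\Pi_0$ be the orthogonal projection onto $\HH_0$, and define
\[
j:W\to\HH_0,\qquad j(w):=\Pi_0B(\exp w).
\]
The map $\Pi_0B$ also satisfies \eqref{eq:cocycle}. Therefore $j$ is additive and continuous, hence linear, and
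\[
j(\Ad_aw)=\Pi_0B(a)+\pi(a)j(w)+\pi(a)\Pi_0B(a^{-1})=\pi(a)j(w).
\]

We claim that
\begin{equation}\label{eq:limit}
j(w)=\lim_{m\to\infty}\tfrac1mB(\exp mw)\qquad\forall\;w\in W.
\end{equation}
Indeed, let $a=\exp w$, so that $\pi(a)$ is orthogonal. By von Neumann's ergodic theorem, $\frac1mB(a^m)=\frac1m\sum_{i=0}^{m-1}\pi(a)^iB(a)$ converges to some $\eta\in\HH$. Any $a'\in\exp W$ commutes with $a$, so \eqref{eq:cocycle} gives
\[
(\pi(a')-\Id)B(a^m)=(\pi(a^m)-\Id)B(a').
\]
The right hand side is bounded in $m$, whence $\eta\in\HH_0$. Thus $\eta=\Pi_0\eta=\lim\frac1mj(mw)=j(w)$.

\smallskip
\textbf{Step 3.} \emph{The map $j$ is injective on $E$.} Let $0\ne v\in E$. Choose a compact neighbourhood $\Omega'\subset\Omega$ of the identity which injects in $\Gamma\bs G$ and on which $c_2|\Ad_kv-v|\le|v|/2$. Since $k\exp(mv)=\exp(m\Ad_kv)k$, the estimates \eqref{eq:lin} and \eqref{eq:lip} give
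\[
|f(k\exp mv)|\ge\tfrac m2|v|-c_1-c_2\qquad\forall\;k\in\Omega'.
\]
Both $f(k)$ and $\Ad_k$ are bounded on $\Omega'$, which has positive measure. So the norm of $B(\exp mv)$ in $\HH$ grows at least linearly in $m$, and $j(v)\ne0$ by \eqref{eq:limit}.

\smallskip
\textbf{Step 4.} \emph{The complement.} Let $\mmu$ be the orthogonal complement of $\ker j$ in $W$. As $j$ is equivariant and $G$ acts conformally on $W$, the space $\mmu$ is an abelian ideal satisfying \eqref{eq:conf} with $\theta=d\varphi$. By Step 3, $\dim\mmu\ge q$.

The restriction $j|_\mmu$ is an isomorphism of $G$-modules onto the finite-dimensional space $j(W)\subset\HH_0$. Let $\Pi$ be the orthogonal projection of $\HH$ onto $j(W)$, and put $\beta:=(j|_\mmu)^{-1}\Pi B:G\to\mmu$. Then
\[
\beta(aa')=\beta(a)+\Ad_a\beta(a'),\qquad\beta(\exp u)=u\quad\forall\;u\in\mmu .
\]
So $a\cdot u:=\Ad_au+\beta(a)$ is a continuous, hence smooth, affine action of $G$ on $\mmu$, in which $\exp\mmu$ acts simply transitively by translations. If $\mh$ is the Lie algebra of the stabiliser of $0$, then $\mg=\mh\ltimes\mmu$.

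Finally, if every $\Ad(\Gamma)$-invariant subspace is an ideal, then $W=E$ and so $\mmu=E$.
\end{proof}

\begin{cor}\label{cor:main}
Let $\Gamma$ be a lattice in a simply connected Lie group $G$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is isomorphic to the fundamental group of a compact LCP manifold;
\item $\Gamma\bs G$ admits an LCP structure;
\item $\Gamma\bs G$ admits a left invariant LCP structure;
\item $\mg=\mh\ltimes\mmu$, where $\mmu\ne0$ is an abelian ideal satisfying \eqref{eq:conf} for some scalar product and some $\theta\ne0$.
\end{enumerate}
Moreover, for every LCP structure on $\Gamma\bs G$ there is a left invariant one with the same Lee class and with flat factor of at least the same dimension.
\end{cor}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are clear, and $(1)\Rightarrow(4)$ is Theorem \ref{teo:main}. In (4), taking traces in \eqref{eq:conf} shows that $\theta$ is closed. Since $G$ has a lattice, $\mg$ is unimodular, and Proposition \ref{pro:cnstr} gives (3). The last assertion follows in the same way, because $\varphi|_\Gamma=\log\lambda$ and $\dim\mmu\geq q$.
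\end{proof}

In particular, the existence of an LCP structure on $\Gamma\bs G$ does not depend on the lattice. Also, the classification in \cite[\S7]{ABM} covers the Lie algebras of all solvmanifolds of dimension at most $5$ which carry an LCP structure, invariant or not.

The next example shows that the inequality $\dim\mmu\ge q$ in Theorem \ref{teo:main} cannot be replaced by an equality.

\begin{ex}\label{ex:rot}
Let $Z_0:=\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$. Its eigenvalues are $\mu^{\pm1}$, where $\mu=\frac{3+\sqrt5}2$, and we fix corresponding eigenvectors $e_\pm\in\Q(\sqrt5)^2$. Let $V_\pm\subset\R^4$ be the eigenplanes of $\diag(Z_0,Z_0)$. Define $\mg_0:=\R b\ltimes\R^4$ by $\ad_b|_{V_\pm}=\pm(\log\mu)\Id$, and let $\theta(b)=\log\mu$, $\theta|_{\R^4}=0$. The corresponding group $G_0$ has the lattice $\Gamma=\Z\ltimes\Z^4$.

Given a line $\mmu\subset V_+$, choose a scalar product with $b\perp\R^4$ and $V_+\cap V_-^\perp=\mmu$. By Proposition \ref{pro:cnstr}, $\mmu$ is flat and $R\neq0$. By Theorem \ref{teo:alg}, any flat subspace lies in $V_+$. Its orthogonal complement in $\R^4$ is $\ad_b$-invariant, hence contains $V_-$. So $\mmu$ is the largest flat subspace, and we get an LCP structure on $\Gamma\bs G_0$ with $q=1$.

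Now identify $V_\pm$ with $\C$, and define $\mg_1$ by $\ad_b|_{V_\pm}=\pm\log\mu+2\pi i$. The group $G_1$ also contains $\Gamma$ as a lattice, and $\Gamma\bs G_1$ is diffeomorphic to $\Gamma\bs G_0$, both being the mapping torus of $\diag(Z_0,Z_0)$. However, $\mg_1$ has no ideal of dimension $1$.
\end{ex}

\section{LCP manifolds with flat factor of small codimension}

We now determine the possible dimensions of the flat factor of a compact LCP manifold. For this we count the conjugates of an algebraic unit which lie on a circle centred at $0$. The case where all conjugates but one lie on the circle appears in \cite[Proposition 3]{MMP}, which is the tool used in \cite[\S8]{ABM}. Units whose conjugates all lie on two such circles were characterised by Dubickas and Smyth \cite{DS}. In the next lemma nothing is assumed about the moduli of the other conjugates.

\begin{lm}\label{lm:units}
Let $F\in\Z[X]$ be monic and irreducible of degree $d$, with $F(0)=\pm1$. Assume that no quotient of two distinct roots of $F$ is a root of unity. Let $\lambda>0$, $\lambda\ne1$, and let $s$ be the number of roots of $F$ of modulus $\lambda$.
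\begin{enumerate}
\item We have $3s\le2d$, with equality only if $(d,s)=(3,2)$.
\item If $F(\lambda)=0$, then $s=1$.
\end{enumerate}
\end{lm}

\begin{proof}
We may assume $s\ge1$. Let $K\subset\C$ be the splitting field of $F$ and $\mathcal G$ its Galois group. For a unit $\alpha$ of $K$ put
\[
\ell(\alpha):=(\log|\sigma\alpha|)_{\sigma\in\mathcal G}\in\R^{\mathcal G}.
\]
The group $\mathcal G$ acts orthogonally on $\R^{\mathcal G}$ by $(\tau v)_\sigma=v_{\sigma\tau}$, and $\ell$ is an equivariant homomorphism. By Kronecker's theorem, its kernel consists of roots of unity. So $\ell$ maps the roots of $F$ to a $\mathcal G$-orbit $\Sigma$ with $d$ elements, all of the same norm.

If $\alpha$ is a root of modulus $\lambda$, then $\lambda^2=\alpha\bar\alpha$ is a unit of $K$. Let $c_1:=\frac12\ell(\lambda^2)\ne0$, and let $\mathcal O$ be its orbit. Units have field norm $\pm1$, so the elements of $\mathcal O$ sum to zero. In particular $\#\mathcal O\ge2$. For $c\in\mathcal O$ put
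\[
S_c:=\{v\in\Sigma:\ 2c-v\in\Sigma\}.
\]
These sets are permuted transitively by $\mathcal G$, so they have the same cardinality $m$. The set $S_{c_1}$ contains the images of the roots of modulus $\lambda$, whence $m\ge s$. From $|2c-v|=|v|$ we get
\begin{equation}\label{eq:plane}
\langle v,c\rangle=|c|^2\qquad\forall\;v\in S_c .
\end{equation}
If $F(\lambda)=0$, then $c_1\in\Sigma$, and \eqref{eq:plane} forces $S_{c_1}=\{c_1\}$. This proves (2).

Let $c\ne c'$ in $\mathcal O$ and $v\in S_c\cap S_{c'}$. Then $\langle2c-v,c'\rangle=2\langle c,c'\rangle-|c'|^2<|c'|^2$, so
\begin{equation}\label{eq:reflect}
2c-v\in S_c\setminus S_{c'} .
\end{equation}
Hence $\#(S_c\cap S_{c'})\le m/2$, and
\[
d\ge\#(S_c\cup S_{c'})\ge\tfrac32m\ge\tfrac32s .
\]

Assume now that $3s=2d$. Then $m=s$, and the sets $\Sigma\setminus S_c$, for $c\in\mathcal O$, are pairwise disjoint with $d/3$ elements each. Their union is $\mathcal G$-invariant, hence equal to $\Sigma$. So $\mathcal O=\{c_1,c_2,c_3\}$ has three elements, and $\langle c_i,c_j\rangle=-\frac12|c_1|^2$ for $i\ne j$.

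Let $r$ be the orthogonal projection onto $\mathcal O^\perp$, which commutes with $\mathcal G$. If $v\in\Sigma\setminus S_{c_i}$, then $v\in S_{c_j}$ for $j\ne i$, and \eqref{eq:plane} gives
\begin{equation}\label{eq:r}
r(v)=v+2c_i .
\end{equation}
Let $\varepsilon(v):=v_{\mathrm{id}}$, and let $\iota\in\mathcal G$ be the complex conjugation. On the span of the image of $\ell$ we have $\varepsilon\circ\iota=\varepsilon$.

Since $m=s$, each $v\in S_{c_1}$ comes from a root of modulus $\lambda$. Thus $\iota v=2c_1-v$, so $\iota r(v)=-r(v)$ and $\varepsilon(r(v))=0$. If $v\in\Sigma\setminus S_{c_1}$, then $v\in S_{c_2}\cap S_{c_3}$, and \eqref{eq:reflect} gives $2c_2-v\in\Sigma\setminus S_{c_3}\subset S_{c_1}$. As $r(2c_2-v)=-r(v)$, we get $\varepsilon(r(v))=0$ again.

So $\varepsilon$ vanishes on the $\mathcal G$-invariant set $r(\Sigma)$, which means that $r(\Sigma)=\{0\}$. By \eqref{eq:r}, $\Sigma=\{-2c_1,-2c_2,-2c_3\}$, and $d=3$.
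\end{proof}

\begin{teo}\label{teo:range}
For integers $n,q\ge1$, the following are equivalent:
\begin{enumerate}
\item there is a compact LCP manifold of dimension $n$ whose flat factor has dimension $q$;
\item there is an almost abelian solvmanifold of dimension $n$ with a left invariant LCP structure whose flat factor has dimension $q$;
\item either $(n,q)=(3,1)$, or $q\le2\left\lfloor\frac{n-1}3\right\rfloor$.
\end{enumerate}
\end{teo}

\begin{proof}
The inequality in (3) is equivalent to $3\lceil q/2\rceil\le n-1$. The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. Choose $\gamma\in\Gamma$ with $\lambda(\gamma)\ne1$. After replacing $\gamma$ by a power, no quotient of two distinct eigenvalues of $Z_\gamma$ is a root of unity. This property passes to further powers, and it excludes purely imaginary eigenvalues. After squaring $\gamma$, all real eigenvalues are moreover positive.

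Put $\lambda:=\lambda(\gamma)$. Let $F_1,\dots,F_l$ be the monic irreducible factors of the characteristic polynomial of $Z_\gamma$, repeated according to multiplicity. Let $d_i$ be the degree of $F_i$ and $s_i$ its number of roots of modulus $\lambda$. Since $\sum s_i\ge q$, we have
\begin{equation}\label{eq:defect}
2(n-1)-3q\ \ge\ 2p-3q\ \ge\ \sum_{i=1}^l(2d_i-3s_i),
\end{equation}
and each term of the sum is non-negative by Lemma \ref{lm:units}. If the $i$-th term is zero, then $F_i$ is a cubic with two non-real roots of modulus $\lambda$, so its third root is $\lambda^{-2}$.

If $p\ge3\lceil q/2\rceil$ we are done. Otherwise, since $2p\ge3q$, the integer $q$ is odd and $2p-3q=1$. Then $Z_\gamma|_E$ has a real eigenvalue, which must be $\lambda$. Say $F_1(\lambda)=0$. By Lemma \ref{lm:units}(2), the first term of the sum is $2d_1-3$. So $d_1=2$ and all other terms are zero. Since $\lambda$ is quadratic, $\lambda^{-2}$ is not cubic, whence $l=1$. Thus $p=2$, $q=1$ and $n\ge3$, and (3) holds.

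$(3)\Rightarrow(2)$. We first find a semisimple real matrix $D$ of size $n-1$ with $e^D\in\SL(n-1,\Z)$, and a number $t\neq 0$, such that exactly $q$ eigenvalues of $D$, counted with multiplicity, have real part $t$. For $(n,q)=(3,1)$, take $D=\log Z_0$ and $t=\log\mu$, in the notation of Example \ref{ex:rot}.

In the other cases, let $Q\in\SL(3,\Z)$ be the companion matrix of $X^3-X-1$. It has one real eigenvalue $e^t>1$ and two non-real ones. So $Q=e^{D_0}$, where $D_0$ is real and semisimple, and its eigenvalues have real parts $t,-t/2,-t/2$. Let $D$ be block diagonal, with $\lfloor q/2\rfloor$ blocks $-2D_0$, one block $D_0$ if $q$ is odd, and a zero block of size $n-1-3\lceil q/2\rceil$.

The simply connected group of $\mg:=\R b\ltimes_D\R^{n-1}$ has the lattice $\Z\ltimes\Z^{n-1}$. Let $\theta(b)=t$ and $\theta|_{\R^{n-1}}=0$. Let $\mmu\subset\R^{n-1}$ be the $D$-invariant subspace corresponding to the eigenvalues of real part $t$. It has a $D$-invariant complement, and a scalar product for which $D|_\mmu-t\Id$ is skew-symmetric. Proposition \ref{pro:cnstr} gives a left invariant LCP structure for which $\mmu$ is flat. By Theorem \ref{teo:alg} every flat subspace is contained in $\mmu$, so the flat factor has dimension exactly $q$.
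\end{proof}

In particular, $3q\le2(n-1)$ on every compact LCP manifold. We now describe the equality case.

\begin{teo}\label{teo:equality}
Let $M$ be a compact LCP manifold of dimension $3k+1$ with flat factor of dimension $2k$. Then a finite cover of $M$ is diffeomorphic to the mapping torus of $\diag(Q,\dots,Q)$ acting on $\R^{3k}/\Z^{3k}$, where $Q\in\SL(3,\Z)$ has two non-real eigenvalues and a real eigenvalue different from $1$.
\end{teo}

\begin{proof}
We choose $\gamma$ as in the previous proof. By \eqref{eq:defect}, $p=n-1=3k$, and every $F_i$ is the minimal polynomial $F$ of $\lambda^{-2}$, a cubic with two non-real roots. As $Z_\gamma$ is semisimple, $\Lambda\otimes\Q$ is a vector space of dimension $k$ over $\Q[X]/(F)$. Hence $\Lambda$ has a sublattice $\Lambda'$ of finite index on which $Z_\gamma$ acts as $\diag(Q,\dots,Q)$, where $Q$ is the companion matrix of $F$.

By Lemma \ref{lm:char}(1), $A$ acts properly on $\tilde M$ with cohomogeneity one. By the slice theorem, $\tilde M/A$ is a connected $1$-manifold whose boundary points, if any, are the non-principal orbits.

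Consider the distance to the boundary of $(\tilde M,h)$ in its metric completion. This function is positive, continuous and $A$-invariant, and $\gamma$ multiplies it by $\lambda$. So $\tilde M/A$ is not compact, and $\gamma$ acts on it without fixed points. Thus $\tilde M/A$ is not a half-line. It is diffeomorphic to $\R$, with a coordinate $t$ in which $\gamma$ acts by $t\mapsto t+1$.

All orbits are therefore free, and $\tilde M\simeq A\times\R$ is a trivial principal bundle. It follows that $A$ is simply connected, so $A=\R^p$ and $\Gamma_0=\Lambda$. We can write $\gamma(a,t)=(Z_\gamma a+w(t),t+1)$. By a partition of unity, there is a smooth map $\sigma:\R\to A$ with $\sigma(t+1)=Z_\gamma\sigma(t)+w(t)$. In the coordinates $(a-\sigma(t),t)$ we have $w=0$. The quotient of $\tilde M$ by the subgroup $\langle\gamma\rangle\ltimes\Lambda'$ of $\Gamma$ is then the required mapping torus. It is compact, so it is a finite cover of $M$.
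\end{proof}

For $k=1$ these mapping tori are the smooth manifolds underlying the Inoue surfaces of type $S^0$. For general $k$ they arise from iterated amalgamated products, as in \cite[Example 8.2]{ABM}.

\section{The characteristic group}

\subsection{The left invariant case}

Consider a left invariant LCP structure on $\Gamma\bs G$ with largest flat subspace $\mmu$. By \cite[\S4]{dBM2}, the characteristic group is the identity component of the closure of $\exp(\mmu)\Gamma$ in $G$. Del Barco and Moroianu \cite[\S1]{dBM2} asked whether it lies in the nilradical, and whether it is independent of $\Gamma$ once $\mmu$ is fixed.

\begin{pro}
The characteristic group of a left invariant LCP structure on $\Gamma\bs G$ is contained in $\Nil(G)$. Its dimension may depend on the lattice, even when $(g,\theta,\mmu)$ is fixed.
\end{pro}

\begin{proof}
The group $E=\exp\mmu$ is connected, abelian and normal, so it lies in $\Nil(G)$. By Lemma \ref{lm:nil}, the closed subgroup $A\cap\Nil(G)$ contains a subgroup of finite index of the dense subgroup $E\,\Gamma_0$ of $A$. Thus it has finite index in $A$, and equals $A$ by connectedness.

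For the second assertion, take $\mmu_\kappa:=\R(e_+,\kappa e_+)\subset V_+$ in Example \ref{ex:rot}. The characteristic group is the smallest rational subspace of $\R^4$ containing $\mmu_\kappa$. It has dimension $2$ for $\kappa=0$, and dimension $4$ for $\kappa\notin\Q(\sqrt5)$. Every element of $\GL(V_+)$ extends to an automorphism of $G_0$ preserving $\theta$. Such an automorphism sending $\mmu_\kappa$ to $\mmu_0$ maps $\Gamma$ to a lattice $\Gamma'$. For a fixed structure with largest flat subspace $\mmu_0$, the lattices $\Gamma$ and $\Gamma'$ then give the dimensions $2$ and $4$.
\end{proof}

\subsection{A characteristic group which is not simply connected}

We keep the notation $Z_0,\mu,e_\pm$ of Example \ref{ex:rot}, and we let $Z_0$ act on $T^2:=\R^2/\Z^2$.

\begin{lm}\label{lm:bundle}
There is a compact simply connected $6$-manifold $Y$ with a free action of $T^2$ and a diffeomorphism $\Phi$ such that $\Phi(a\cdot y)=Z_0(a)\cdot\Phi(y)$ for all $a\in T^2$ and $y\in Y$.
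\end{lm}

\begin{proof}
Let $X:=(S^2\times S^2)\#(S^2\times S^2)$. Then $H_2(X,\Z)=\Z^2\oplus(\Z^2)^*$, where the summands are isotropic and in duality for the intersection form. By a theorem of Wall \cite[Theorem 2]{Wa}, every automorphism of the intersection form of $X$ is induced by a diffeomorphism. Let $\phi$ be a diffeomorphism inducing $Z_0\oplus(Z_0^*)^{-1}$.

Principal $T^2$-bundles over $X$ are classified by $H^2(X,\Z^2)=\mathrm{Hom}(H_2(X,\Z),\Z^2)$. Let $Y$ be the bundle whose class $e$ is the projection onto the first summand. Since $e\circ\phi_*=Z_0\circ e$, the bundle $\phi^*Y$ is isomorphic to the bundle obtained from $Y$ by applying $Z_0$ to the structure group. Hence $\phi$ lifts to a diffeomorphism $\Phi$ as required. By the homotopy exact sequence, $\pi_1(Y)$ is the cokernel of $e:\pi_2(X)=H_2(X,\Z)\to\Z^2$, which is trivial.
\end{proof}

\begin{teo}\label{teo:torus}
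There is a compact LCP manifold of dimension $9$ whose characteristic group is isomorphic to $\R^2\times T^2$.
\end{teo}

\begin{proof}
Let $g_Y$ be a $T^2$-invariant metric on $Y$. Choose a smooth compactly supported function $\chi\ge0$ on $\R$ with $\sum_{i\in\Z}\chi(t+i)=1$. The metrics $g_t:=\sum_{i\in\Z}\chi(t+i)(\Phi^i)^*g_Y$ are $T^2$-invariant and satisfy $\Phi^*g_{t+1}=g_t$. On the simply connected manifold $\tilde M:=\R^2\times Y\times\R$, with coordinates $(x_+,x_-,y,t)$, consider the metric
\[
h:=dx_+^2+\mu^{4t}dx_-^2+\mu^{2t}(g_t+dt^2).
\]

Fix a real number $\kappa\notin\Q(\sqrt5)$. For $z=z_+e_++z_-e_-\in\Z^2$ define
\begin{align*}
\tau_z(x_+,x_-,y,t)&:=(x_++z_+,\ x_-+z_-,\ [\kappa z_+e_+]\cdot y,\ t),\\
\gamma(x_+,x_-,y,t)&:=(\mu x_+,\ \mu^{-1}x_-,\ \Phi(y),\ t+1),
\end{align*}
where $[\,\cdot\,]$ denotes the class in $T^2$. By Lemma \ref{lm:bundle}, $\gamma\tau_z\gamma^{-1}=\tau_{Z_0z}$, so these maps generate a group $\Gamma\simeq\Z\ltimes_{Z_0}\Z^2$. Its action covers the standard action on $\R^2\times\R$, whose quotient is the mapping torus of $Z_0$. As $Y$ is compact, $\Gamma$ acts freely, properly and cocompactly on $\tilde M$. Moreover, $\tau_z^*h=h$ and $\gamma^*h=\mu^2h$.

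The vector field $\partial_{x_+}$ is parallel. The $t$-lines are geodesics with arc length $r=\mu^t/\log\mu$, and the warping function $\mu^{2t}$ of the $x_-$-direction is proportional to $r^2$. So the plane spanned by $\partial_{x_-}$ and $\partial_t$ has curvature $-2/r^2\ne0$. Thus $(\mu^{-2t}h,\,(\log\mu)\,dt)$ is an LCP structure on $M:=\Gamma\bs\tilde M$.

The group $\Delta$ of Lemma \ref{lm:char} consists of isometries, so it lies in $\Z^2$. Hence the flat factor embeds equivariantly in $\R^2$, where $\gamma$ has only one eigenvalue of modulus $\mu$. The flat factor is therefore exactly the $x_+$-axis, and $N=\R\times Y\times\R$.

The homothety ratios form the discrete group $\mu^\Z$, so $C$ is the identity component of the closure of the image of $\Z^2$ in $\Sim(N)$. This image is
\[
L:=\{(z_-,[\kappa z_+e_+]):z\in\Z^2\}\subset\R\times T^2,
\]
and $\R\times T^2$ is a closed subgroup of $\Sim(N)$, since it acts freely and properly. It remains to show that $L$ is dense in it.

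A character of $\R\times T^2$ has the form $(x,[v])\mapsto e^{2\pi i(cx+m(v))}$, where $c\in\R$ and $m$ is an integral linear form on $\R^2$. If it is trivial on $L$, then the linear form $m'(z):=cz_-+\kappa\,m(e_+)z_+$ is integral too. We have $m'(e_+)=\kappa\,m(e_+)$, and both $m(e_+)$ and $m'(e_+)$ lie in $\Q(\sqrt5)$. So both vanish. As $e_+$ has irrational slope, $m=m'=0$, and then $c=m'(e_-)=0$. Hence $L$ is dense, $C=\R\times T^2$, and $A=\R^2\times T^2$.
\end{proof}

\end{document}
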